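\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{open-problem}{Open Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Ray}{Ray}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Sample Complexity of Incentive Compatibility\\ in Multi-Dimensional Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples a seller needs in order to make a nearly optimal multi-item auction truthful. Gonczarowski and Weinberg showed that, with independent values, polynomially many samples suffice to learn a nearly optimal auction that is Bayesian incentive compatible (BIC) up to an additive $\eta$. They asked whether $\eta$ can be made zero. We show that in their learning model no finite number of samples achieves this, even for two identically distributed additive bidders, two items, and almost uniform values.

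We also determine the dependence on $\eta$. In the worst case it is $\Theta(1/\eta)$. Around each product distribution with densities of bounded variation, we give a finer answer: there is a chain of revenue benchmarks $\OPT=\OPT_0\ge\OPT_1\ge\dots\ge\OPT_d$ such that a revenue strictly between $\OPT_r$ and $\OPT_{r-1}$ costs $\Theta(\eta^{-1/r})$ samples. Every exponent $1/r$ occurs for additive bidders. Revenue $\OPT_d-\eps$ can be learned with exact incentive compatibility from polynomially many samples, and no revenue above $\OPT_d$ can be learned with exact incentive compatibility at all.
\end{abstract}

\section{Introduction}

In mechanism design from samples, a seller observes draws from the bidders' value distributions and commits to an auction. With high probability over the draws, this auction should be truthful and its revenue should be close to optimal. For a single item, both goals can be met with polynomially many samples \citep{cr14,ghz19}. The revenue goal accounts for all of these samples, because the optimal auction of \citet{m81} is truthful whatever the true distributions are.

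With several items and several bidders this is no longer so. The optimal auction may be truthful only in the Bayesian sense \citep{y17}, and Bayesian incentive compatibility (BIC) depends on the distribution that the seller is trying to learn. \citet{gw21} proved that for independent values one can nevertheless learn an up-to-$\eps$ optimal auction in which no bidder gains more than $\eta$ by lying, from a number of samples polynomial in all parameters including $1/\eta$. They obtained $\eta=0$ when there is one bidder or one parameter per bidder, and left the general case open. Later learning results for nearly optimal multi-bidder, multi-item auctions make the same concession \citep{bcd20}.

We show that the concession is necessary, and we determine its cost.

\begin{theorem}[Exact BIC Cannot Be Learned; informal version of Theorems~\ref{thm:uniform} and~\ref{thm:general}]\label{intro:worst}
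For two additive bidders and two items with independent, almost uniform values, no finite number of samples suffices to learn an exactly BIC auction that is optimal up to a small absolute constant. For every fixed number of bidders and items, both at least two, and every fixed small $\eps$, the sample complexity of learning an up-to-$\eps$ optimal $\eta$-BIC auction with probability $1-\delta$ is $\Theta(\eta^{-1}\log\frac1\delta)$ as $\eta\to0$.
\end{theorem}

The two special cases solved by \citet{gw21} are thus the only market sizes for which their guarantee can be made exact. The upper bound in Theorem~\ref{intro:worst} improves their dependence on $\eta$, which is about $\eta^{-3}$.

A seller facing this theorem will want to know what she can gain by giving up some revenue. Our main result answers this question distribution by distribution. In a BIC auction, a bidder's expected allocation is the gradient of a function of her type. Call an auction \emph{$r$-integrable} if her expected allocation remains a gradient after conditioning on any $r$ of her rivals' values. Let $\OPT_r$ be the best revenue of an $r$-integrable BIC auction. With $n$ bidders and $m$ items, a bidder's rivals have $d=(n-1)m$ values, so
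\[
\OPT=\OPT_0\ \ge\ \OPT_1\ \ge\ \dots\ \ge\ \OPT_d .
\]

\begin{theorem}[Main Result; informal version of Theorem~\ref{thm:main}]\label{intro:main}
Fix a product distribution whose marginals have densities of bounded variation. In a small neighborhood of it, the sample complexity of learning an $\eta$-BIC auction with revenue $R$ is
\[
\Theta\bigl(\eta^{-1/r}\log\tfrac1\delta\bigr)\qquad\text{if }\ \OPT_r<R<\OPT_{r-1}.
\]
If $R<\OPT_d$, an exactly BIC auction with revenue $R$ can be learned from polynomially many samples.
\end{theorem}

\subsection{Brief Overview of Techniques}

Truthfulness asks that a bidder's expected allocation be a gradient, and that the function whose gradient it is be convex. These two requirements react differently to estimation error. Convexity is an inequality, and a seller can buy slack in it with a little revenue. Being a gradient is an equation: the curl of the allocation must vanish. No slack can be bought in an equation.

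An auction may have nonzero curl for each profile of the rivals, provided these curls cancel on average. We show that this freedom is worth revenue, and that the cancellation is what costs samples. From $S$ samples the marginals are known to accuracy $t\approx S^{-1/2}$. If the curl first appears upon conditioning on $r$ values, then an error of $t$ in the marginals leaves an average curl of order $t^r$. A curl of size $c$ allows a profitable lie worth about $c^2$. Hence $\eta\approx S^{-r}$.

\subsection{Applications and Extensions}

To apply Theorem~\ref{intro:main} one must separate the benchmarks. We prove $\OPT_1<\OPT_0$ for two identically distributed bidders with uniform values. For every $r$ we also give a two-item additive instance with $\OPT_r<\OPT_{r-1}$, so each of the rates $\eta^{-1},\eta^{-1/2},\eta^{-1/3},\dots$ is the true rate of some learning problem (Theorem~\ref{thm:exponents}).

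The $O(1/\eta)$ upper bound needs neither densities nor linear valuations. Section~\ref{sec:extensions} proves it for arbitrary independent distributions and the Lipschitz valuations of \citet{gw21}, provided that bidders can be excluded from an outcome.

\subsection{Related Work and Brief Discussion}

Constant fractions of the optimal multi-item revenue can be learned with exact truthfulness \citep{mr16,cd17}. For nearly optimal revenue, the result of \citet{gw21} was sharpened by \citet{ghtz21}, and was extended to structured correlations by \citet{bcd20}. \citet{mmpt23} study how incentives degrade when the prior moves in total variation. The exponential lower bound of \citet{dhn14} relies on correlation between items. Our lower bound concerns distributions that are easy to estimate.

The closest precursor of our approach is \citet{jmm12}. They observe that implementation on a whole neighborhood of beliefs forces an ex post integrability condition, and derive an impossibility theorem for interdependent values. The link between exact BIC and $d$-integrability is their idea. What we add is the hierarchy of weaker conditions that arises for product distributions, its matching sample bounds, and the revenue separations for private values. The view of truthfulness as monotonicity together with vanishing curl comes from \citet{r87} and \citet{ak14}. Cancelling low-order estimation errors is known in statistics as higher-order orthogonality \citep{msz18}.

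Our revenue bounds use flow-based virtual values in the manner of \citet{cdw16}; see \citet{jpw26} for numerical certificates of this kind under dominant strategies. Section~\ref{sec:extensions} builds on discounted replica--surrogate matching \citep{dw12,rw15} and its entropy-regularized form \citep{dhkn17,covz21}.

Those reductions produce exactly BIC mechanisms in a different model. They draw samples that the bidders do not see, and truthfulness holds on average over these samples. We use the model in which the theorems of \citet{gw21} are stated: the learned auction itself must have the required properties, with high probability. In this model we answer negatively the question that opens their Section~6, as well as their Open Problem~1 on turning approximately BIC auctions into BIC ones. That problem can also be read in the averaged model, and our lower bounds do not apply to that reading. Like theirs, our learners are not computationally efficient.

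The revenue gaps that we exhibit are small. Dominant-strategy auctions are $d$-integrable, so for additive bidders $\OPT_d$ is at least a constant fraction of $\OPT$ \citep{y15}.

\begin{open-problem}
What is the infimum of $\OPT_d/\OPT$ for additive bidders with independent values?
\end{open-problem}

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the formal statements. The main result is outlined in Section~\ref{sec:overview} and proved in Section~\ref{sec:proof}. Section~\ref{sec:gaps} separates the benchmarks, and Section~\ref{sec:extensions} treats general distributions and valuations. Three supporting lemmas are proved in Appendix~\ref{sec:omitted}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Bidders and Outcomes.} There are $n$ bidders and $m$ items. Bidder $i$ has a type $v_i\in[0,H]^m$ and values an allocation $x=(x_1,\dots,x_n)$ at $v_i\cdot x_i$. The set $\mathcal X\subseteq[0,1]^{nm}$ of feasible expected allocations is compact, convex and downward closed, and contains all unit vectors. Additive bidders correspond to $\mathcal X=\{x\ge0:\sum_ix_{ij}\le1\ \forall j\}$. Unit-demand and matroid constraints are also covered.

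\paragraph{Values.} We call a pair $e=(i,j)$ a \emph{coordinate}. The values $v_e$ are independent with laws $V_e$, and $D=\prod_eV_e$. Until Section~\ref{sec:extensions}, the true marginals have densities. We say that $D$ has \emph{variation at most $B$} if each density, extended by zero to $\mathbb R$, has total variation at most $B$. A \emph{$\gamma$-perturbation} of $D$ is a product distribution obtained by multiplying each density by a polynomial $q$ with $|q-1|+|q'|\le\gamma$ on $[0,H]$.

\paragraph{Auctions and Truthfulness.} An auction consists of Borel maps from reported profiles to allocations in $\mathcal X$ and to real payments. It is individually rational (IR) if every truthful bidder has nonnegative utility at every profile. Given $D$, let $X_i(v_i)$ and $U_i(v_i)$ be the allocation and utility of a truthful bidder $i$, averaged over her rivals. The auction is \emph{$\eta$-BIC for $D$} if
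\begin{equation}\label{eq:bic}
U_i(v_i')+(v_i-v_i')\cdot X_i(v_i')-U_i(v_i)\le\eta\qquad\text{for all $i$ and all }v_i,v_i'\in[0,H]^m .
\end{equation}
It is BIC if this holds with $\eta=0$. Then $U_i$ is convex and $X_i=\nabla U_i$ almost everywhere. Conversely, suppose that each $X_i$ is everywhere a subgradient of a convex function $U_i\ge0$. Then the payments
\begin{equation}\label{eq:pay}
p_i(v)=v_i\cdot x_i(v)-U_i(v_i)
\end{equation}
give an IR and BIC auction.

\paragraph{Learning.} A learner maps $S$ independent profiles from $D$, and possibly random coins, measurably to an auction. An auction is \emph{$(\eta,R)$-good for $D$} if it is IR, is $\eta$-BIC for $D$, and has expected revenue at least $R$ under truthful reports from $D$.

\paragraph{Benchmarks.} A bounded vector field on $[0,H]^m$ is \emph{a gradient} if it agrees almost everywhere with the gradient of a Lipschitz function, not necessarily convex. Put $d=(n-1)m$.

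\begin{definition}
For $0\le r\le d$, an auction is \emph{$r$-integrable for $D$} if the following holds for every bidder $i$ and every set $T$ of at most $r$ coordinates of her rivals. For $D$-almost every $v_T$, the field obtained from $v_i\mapsto x_i(v)$ by averaging over the rivals' coordinates outside $T$ is a gradient. We write $\OPT_r(D)$ for the supremum revenue of IR, BIC, $r$-integrable auctions.
\end{definition}

Every BIC auction is $0$-integrable, so $\OPT_0$ is the optimal revenue $\OPT$. If $n=1$ then $d=0$, and if $m=1$ then every field is a gradient. In both cases $\OPT_d=\OPT$.

\paragraph{Existing Tools.} By the Poincar\'e lemma, a bounded field $F$ is a gradient if and only if $\int(F_j\partial_k\psi-F_k\partial_j\psi)=0$ for all $j,k$ and all \emph{test functions} $\psi$, meaning smooth functions compactly supported in the open cube. It suffices to check a countable $C^1$-dense family of test functions. By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \citep{m90}, the empirical distribution function of $S$ real samples is uniformly within $t$ of the true one, except with probability $2e^{-2St^2}$.

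\section{Main Results}\label{sec:results}

Throughout, $0<\delta\le1/2$.

\begin{theorem}[Main Result]\label{thm:main}
Let $1\le r\le d$.
\begin{enumerate}
\item[(a)] Let $\eps,\eta\in(0,1)$. There is a deterministic learner that uses $\poly(n,m,H,B,1/\eps)\cdot\eta^{-1/r}\log\frac1\delta$ samples and, for every $D$ of variation at most $B$, outputs with probability $1-\delta$ an $(\eta,\OPT_{r-1}(D)-\eps)$-good auction. There is another that uses $\poly(n,m,H,B,1/\eps)\log\frac1\delta$ samples and outputs with probability $1-\delta$ a $(0,\OPT_d(D)-\eps)$-good auction.
\item[(b)] Fix $D$, a revenue $R>\OPT_r(D)$, and $\gamma>0$. There are $c,\eta_0>0$ such that the following holds for $0<\eta\le\eta_0$. A learner that outputs an $(\eta,R)$-good auction with probability $1-\delta$ on every $\gamma$-perturbation of $D$ uses at least $c\,\eta^{-1/r}\log\frac1\delta$ samples. For $\eta=0$ no such learner exists.
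\item[(c)] Suppose that $D$ has finite variation and $\OPT_r(D)<R<\OPT_{r-1}(D)$. For all small enough $\gamma$, the sample complexity of the task in (b) is $\Theta(\eta^{-1/r}\log\frac1\delta)$ as $\eta\to0$.
\end{enumerate}
\end{theorem}

The next two theorems show that the intervals in (c) can be nonempty.

\begin{theorem}[Two Identical Bidders]\label{thm:uniform}
Let $D$ consist of two additive bidders, each with independent values uniform on $[0,1]$ and on $[0,1/500]$. Then $\OPT(D)-\OPT_1(D)>1.4\cdot10^{-5}$. Consequently, for every $\gamma>0$, learning an IR and $\eta$-BIC auction that is optimal up to $10^{-5}$ on the $\gamma$-perturbations of $D$ takes $\Omega(\eta^{-1}\log\frac1\delta)$ samples as $\eta\to0$, and is impossible for $\eta=0$. This remains true if the two bidders are promised to be identically distributed.
\end{theorem}

Small perturbations of uniform distributions have monotone hazard rates, so the usual regularity assumptions do not help.

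\begin{theorem}[Every Exponent Occurs]\label{thm:exponents}
For every $r\ge1$ there is a product distribution of finite variation, for $r+1$ additive bidders and two items, with $\OPT_r<\OPT_{r-1}$.
\end{theorem}

For the last theorem, outcomes form an arbitrary set. A bidder of type $v\in[0,H]^m$ values outcome $o$ at $\val_i(v,o)\in[0,mLH]$, and this value is $L$-Lipschitz in each coordinate of $v$. We say that \emph{bidders can be excluded} if, for every outcome and every set of bidders, some outcome gives that set value zero and leaves the values of the other bidders unchanged. IR and $\eta$-BIC have their usual meaning, in expectation over the auction's coins.

\begin{theorem}[General Upper Bound]\label{thm:general}
Suppose that valuations are Lipschitz and bidders can be excluded. Let $0<\eps\le mLH$ and $0<\eta\le\eps^2/(400n^2mLH)$. There is a deterministic learner that uses $\poly(n,m,L,H,1/\eps)\cdot\eta^{-1}\log\frac1\delta$ samples and has the following guarantee for every product distribution on $[0,H]^{nm}$. With probability $1-\delta$, its output is IR and $\eta$-BIC, and its revenue is at most $\eps$ below that of any IR and $\eta$-BIC auction.
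\end{theorem}

\section{Main Result Proof Overview}\label{sec:overview}

Here is how curl arises. Suppose that a bidder buys a package consisting of item~2 together with item~1 whenever her rival does not want it. Her decision to buy depends on both of her values. In the state where the rival takes item~1, her allocation of item~2 therefore increases with her value for item~1, while her allocation of item~1 is constantly zero. This field is not a gradient. The other state has the opposite curl, and the two cancel only if the seller knows exactly how often the rival takes item~1.

\paragraph{Lower Bound.} The condition of $r$-integrability is a countable list of linear equations in the allocation rule. By weak compactness, every nearly truthful auction with revenue $R>\OPT_r$ violates one of finitely many of them by a fixed amount. We perturb the marginals at random, at scale $t$. The average curl is a polynomial in the perturbation, and one of its coefficients has size $\Omega(t^r)$. So any fixed auction fails for most perturbations when $t^r\gg\sqrt\eta$. A learner must therefore detect the perturbation, which takes $\Omega(t^{-2})$ samples.

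\paragraph{Upper Bound.} We construct one auction that is good on a whole ball around the true distribution. Starting from an $(r-1)$-integrable auction, we add noise to the reports, reweight so that each bidder still faces the original distribution of rivals, and add a strongly convex term. Errors in fewer than $r$ marginals then change the expected allocation by a small gradient. Payments computed by integrating the allocation along rays, separately at each profile, adjust to these errors automatically. Only errors of order $t^r$ remain, and strong convexity squares them.

\section{Proof of Main Result}\label{sec:proof}

By scaling we take $H=1$. For an allocation rule $x$, define its \emph{ray payments} by
\[
p_i(v)=v_i\cdot x_i(v)-\int_0^1v_i\cdot x_i(\lambda v_i,v_{-i})\,d\lambda ,
\]
and let $\Ray(x,D)$ be their expected sum. These payments are IR and lie in $[-m,m]$.

\begin{lemma}\label{lem:envelope}
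Let an IR auction with allocation rule $x$ be $\eta$-BIC for $D$, where $\eta\le1$. Its revenue is at most $\Ray(x,D)+n(2m+3)\sqrt\eta$. For every test function $\psi$ there is a constant $C_\psi$, depending only on $\psi$ and $m$, such that
\[
\Bigl|\int(X_{ij}\psi+U_i\,\partial_j\psi)\Bigr|\le C_\psi\sqrt\eta
\qquad\text{and}\qquad
\Bigl|\int(X_{ij}\partial_k\psi-X_{ik}\partial_j\psi)\Bigr|\le C_\psi\sqrt\eta .
\]
\end{lemma}

\subsection{The Lower Bound}

A \emph{curl} of $x$ is a function
\[
\Gamma(v_{-i})=\int\bigl(x_{ij}(v)\,\partial_k\psi(v_i)-x_{ik}(v)\,\partial_j\psi(v_i)\bigr)\,dv_i ,
\]
where $\psi$ belongs to our countable family of test functions. For a coordinate $e$ and an integer $\ell\ge1$, put $q_{e,\ell}(z)=z^\ell-\E_D[v_e^\ell]$. A \emph{moment} of $x$ is a number
\[
\E_D\Bigl[\Gamma(v_{-i})\prod_{e\in T}q_{e,\ell_e}(v_e)\Bigr],
\]
where $T$ is a set of coordinates of the rivals of $i$. Its \emph{order} is $|T|$. Enumerate the countably many moments of order at most $r$. Each is a weak-$*$ continuous linear functional of $x\in L^\infty$.

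If all of them vanish, then $x$ is $r$-integrable. Indeed, for $|T|\le r$ each curl is then orthogonal to all polynomials in $v_T$. Hence $\E[\Gamma\mid v_T]=0$ almost surely, and the Poincar\'e lemma applies.

\begin{lemma}\label{lem:compact}
Let $R>\OPT_r(D)$. There is an integer $K$ with the following property. If $\eta\le1/K$, the product distribution $D'$ is within total variation distance $1/K$ of $D$, and an auction is $(\eta,R)$-good for $D'$, then one of its first $K$ moments has absolute value at least $1/K$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample $(x^K,D^K,\eta^K)$ for each $K$, with interim allocations $X_i^K$ and utilities $U_i^K$ under $D^K$. Along a subsequence, $x^K$ converges weak-$*$ to some $x$. Since $\mathcal X$ is closed and convex, we may take $x$ to have values in $\mathcal X$. All moments of $x$ of order at most $r$ vanish, so $x$ is $r$-integrable. Also, $X_i^K$ converges weak-$*$ to the interim allocation $X_i$ of $x$ under $D$.

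By \eqref{eq:bic}, $U_i^K$ is within $\eta^K$ of the function
\[
v_i\mapsto\sup_{v_i'}\,\bigl[U_i^K(v_i')+(v_i-v_i')\cdot X_i^K(v_i')\bigr],
\]
which is convex, nondecreasing and $\sqrt m$-Lipschitz. Along a further subsequence, $U_i^K-U_i^K(0)$ thus converges uniformly to a convex $U_i\ge0$ with $U_i(0)=0$. Lemma~\ref{lem:envelope} gives $X_i=\nabla U_i$ almost everywhere.

Call a type \emph{exceptional} if $X_i$ is not a subgradient of $U_i$ there. For each such type choose, measurably, a limit of values of $X_i$ at nonexceptional types tending to it. This limit is a subgradient, and it is feasible for bidder $i$ alone. If exactly one bidder is exceptional, give her this allocation and give the others nothing. If several are, allocate nothing. This changes $x$ on a null set. With payments \eqref{eq:pay}, we obtain an IR, BIC and $r$-integrable auction of revenue $\Ray(x,D)$.

For each $\lambda>0$ the law of $(\lambda v_i,v_{-i})$ has a density. Dominated convergence in $\lambda$ therefore gives $\Ray(x^K,D)\to\Ray(x,D)$. Ray payments are bounded, so $\Ray(x^K,D^K)$ has the same limit. By Lemma~\ref{lem:envelope} this limit is at least $R$, contradicting $R>\OPT_r(D)$.
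\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $K$ from Lemma~\ref{lem:compact}. Let $\ell^*$ bound the exponents, and $C$ the constants $C_\psi$, that occur in the first $K$ moments. For $\xi\in[-1,1]^{nm\ell^*}$ and small $t>0$, obtain $D_{t\xi}$ by multiplying the density of each $V_e$ by
\[
1+t\sum_{\ell\le\ell^*}\xi_{e,\ell}\,q_{e,\ell}.
\]
For all small $t$, every $D_{t\xi}$ is a $\gamma$-perturbation of $D$ within total variation distance $1/K$.

There is $b>0$ with the following property: a polynomial in $\xi$ of degree at most $d$ that has a coefficient of absolute value at least $1$ exceeds $b$ in absolute value on at least $90\%$ of the cube. Otherwise, normalizing the largest coefficient and passing to a limit would give a nonzero polynomial that vanishes on a set of positive measure. Set
\[
t=(CK\sqrt\eta/b)^{1/r},
\]
which is as small as needed once $\eta\le\eta_0$.

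We claim that every auction is $(\eta,R)$-good for $D_{t\xi}$ for at most $10\%$ of the vectors $\xi$. Suppose it is good for at least one. By Lemma~\ref{lem:compact}, one of its first $K$ moments has absolute value at least $1/K$. Let $\Gamma$ be the curl in this moment. Then $\E_{D_{t\xi}}[\Gamma]$ is a polynomial in $\xi$. The coefficient of $\prod_{e\in T}\xi_{e,\ell_e}$ is $t^{|T|}$ times the corresponding moment, so some coefficient has absolute value at least $t^r/K$. For at least $90\%$ of the vectors $\xi$ we thus have
\[
\bigl|\E_{D_{t\xi}}[\Gamma]\bigr|>bt^r/K=C\sqrt\eta .
\]
For these $\xi$ the auction is not $\eta$-BIC, by Lemma~\ref{lem:envelope}. This proves the claim.

Run the learner on $S$ samples from $D$. By the claim and Fubini's theorem, there is a $\xi$ such that the event ``the output is not good for $D_{t\xi}$'' has probability at least $0.9$. With samples from $D_{t\xi}$, this event has probability at most $\delta$. The polynomials $q_{e,\ell}$ have mean zero, so $\E_D[dD/dD_{t\xi}]=1+O(t^2)$. The Cauchy--Schwarz inequality now gives
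\[
0.81\le\delta\,\bigl(1+O(t^2)\bigr)^S .
\]
Hence $S=\Omega(t^{-2}\log\frac1\delta)=\Omega(\eta^{-1/r}\log\frac1\delta)$. A learner for $\eta=0$ would be a learner for every $\eta>0$, so none exists.
\end{proof}

\subsection{The Upper Bound}

Call two product distributions \emph{$t$-close} if their corresponding marginal distribution functions differ by at most $t$ everywhere.

\begin{lemma}\label{lem:robust}
There is $A=\poly(n,m,B,1/\eps)$ such that the following holds for every $D$ of variation at most $B$ and every $1\le r\le d+1$. Some auction is $\bigl((At)^{2r},\OPT_{r-1}(D)-\eps/2\bigr)$-good for every product distribution that is $t$-close to $D$, for all $t\le1/A$. If $r=d+1$, it is exactly BIC for all these distributions.
\end{lemma}

\begin{proof}
Take an IR, BIC and $(r-1)$-integrable auction for $D$ whose revenue is within $\eps/4$ of $\OPT_{r-1}(D)$. Let $x$ be its allocation rule. Using \eqref{eq:pay} with $U_i-U_i(0)$, we may assume $U_i(0)=0$. Put $N=nm$. The parameters $\sigma,\alpha\in(0,1/2)$ will both be $\eps/\poly(n,m,B)$.

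\emph{Smoothing and reweighting.} Let $G(z,\cdot)$ be the law of $(1-\sigma)z+\sigma\omega$, where $\omega$ has a fixed smooth density supported in $(0,1)$. We apply $G$ independently to the coordinates of a vector. Let $V_e^\sigma$ be the image of $V_e$ under $G$, and identify measures with their densities. For fixed $\omega$, the affine map moves each point of $[0,1]$ by at most $\sigma$. This changes a density by at most $B\sigma$ in $L^1$, and the Jacobian contributes another $\sigma$. Hence
\[
\|V_e^\sigma-V_e\|_1\le\rho:=(B+1)\sigma .
\]
We require $N\rho\le1$. Define the nonnegative kernel
\[
K_e(z,dw)=\min\Bigl\{1,\frac{V_e(w)}{V_e^\sigma(w)}\Bigr\}\,G(z,dw)+\bigl(V_e(w)-V_e^\sigma(w)\bigr)^+dw ,
\]
where $0/0=0$. It maps $V_e$ exactly to $V_e$, and it is absolutely continuous with respect to $V_e$. It is at most $G$ plus a measure of mass $\rho$. As a function of $z$, it is $O(1/\sigma)$-Lipschitz in $L^1$.

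\emph{The auction.} With products taken over the coordinates of the rivals of $i$, set
\begin{align*}
\bar x_i(v_i,w_{-i})&=\int x_i(w_i,w_{-i})\,G(v_i,dw_i),\\
x_i'(v)&=\frac1Z\Bigl(\alpha v_i+\int\bar x_i(v_i,w_{-i})\prod_eK_e(v_e,dw_e)\Bigr),
\end{align*}
where $Z=1+2nN\rho+N\alpha$. Charge the ray payments of $x'$.

To see that $x'$ is feasible, note that $Zx'(v)$ is dominated by a sum of three terms. The first is the feasible allocation $\int x(w)G(v,dw)$. The second consists, for each bidder, of a feasible allocation times a weight of at most $(1+\rho)^N-1\le2N\rho$. The third consists of $N$ unit vectors with weights at most $\alpha$. The total weight is at most $Z$.

\emph{Incentives.} Let $D'$ be $t$-close to $D$. The quantile coupling moves each coordinate by at most $t$ in expectation. So $K_e$ maps $V_e'$ to $V_e+\Delta_e$, where $\|\Delta_e\|_1=O(t/\sigma)$ and $\Delta_e$ is absolutely continuous with respect to $V_e$. Fix a bidder and drop her index. Her interim allocation $X'$ under $D'$ satisfies
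\[
ZX'(v)=\alpha v+\sum_TY_T(v),\qquad
Y_T(v)=\int\bar x(v,w)\prod_{e\in T}\Delta_e(dw_e)\prod_{e\notin T}V_e(dw_e).
\]
Smoothing turns $\nabla u$ into the gradient of $\E[u((1-\sigma)v+\sigma\omega)]/(1-\sigma)$. Thus $Y_\emptyset$ is the gradient of a convex function. By $(r-1)$-integrability, $Y_T$ is a gradient whenever $|T|<r$.

The entries of $\bar x$ are bounded by $1$, and their derivatives in $v$ are $O(1/\sigma)$. So there is $A_0=\poly(N,1/\sigma)$ such that, for every $k\ge1$, the field $\sum_{|T|=k}Y_T$ and its Jacobian have norm at most $(A_0t)^k$. Suppose $A_0t\le\alpha/4$. Grouping the terms with $|T|<r$ together with $\alpha v$, we can write
\[
ZX'=\nabla\Phi+F .
\]
Here $\Phi(0)=0$ and the Hessian of $\Phi$ is at least $\frac\alpha2I$. The field $F$ and its Jacobian have norm at most $2(A_0t)^r$, and $F=0$ if $r=d+1$.

Ray payments are linear in the allocation, so the interim utility $U'$ satisfies
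\[
ZU'(v)=\Phi(v)+\int_0^1v\cdot F(\lambda v)\,d\lambda .
\]
The last term is $2(1+\sqrt m)(A_0t)^r$-Lipschitz. Therefore $Z$ times the left side of \eqref{eq:bic} is at most
\[
-\tfrac\alpha4\|v-v'\|^2+6\sqrt m\,(A_0t)^r\|v-v'\|\ \le\ \frac{36m}{\alpha}(A_0t)^{2r},
\]
and it is at most $0$ if $F=0$. Any $A\ge36mA_0/\alpha$ gives the incentive claims.

\emph{Revenue.} The payments are $\poly(N)/\sigma$-Lipschitz in the profile. Thus the revenues under $D'$ and $D$ differ by at most $\poly(N)\,t/\sigma$. Under $D$ we have $ZX'=\alpha v+Y_\emptyset$. The term $\alpha v$ has a nonnegative ray payment. The ray payment of $Y_\emptyset$ at $v$ is within $O(m\sigma)$ of
\[
\E_{w\sim G(v,\cdot)}\bigl[w\cdot X(w)-U(w)\bigr].
\]
The integrand is the original interim payment, which lies in $[0,m]$. For random $v$, the law of $w$ is within $m\rho$ of the law of $v$. Including the division by $Z$, the total loss is at most $\poly(N)(\rho+\alpha+t/\sigma)$. This is at most $\eps/4$ for suitable $\sigma$, $\alpha$ and $A$.
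\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $t=\eta^{1/(2r)}/A$. Let $\mathcal C$ be the set of product distributions that are $t/2$-close to the product of the empirical marginals. Among the IR auctions that are $\eta$-BIC for every member of $\mathcal C$, output one that maximizes the worst revenue over $\mathcal C$, up to $\eps/2$.

By DKW, $O(t^{-2}\log(nm/\delta))$ samples ensure $D\in\mathcal C$ with probability $1-\delta$. In that event every member of $\mathcal C$ is $t$-close to $D$, so the auction of Lemma~\ref{lem:robust} is a candidate. The output is then $(\eta,\OPT_{r-1}(D)-\eps)$-good for $D$. For the exact statement, use $t=1/A$ and $\eta=0$, and apply the lemma with $r=d+1$.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $0\le r\le d$. If $\|V_e-V_e'\|_1\le\rho\le1/(nm)$ for all $e$, then $\OPT_r(D')\ge\OPT_r(D)-\poly(n,m)\rho$.
\end{lemma}

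\begin{proof}
We repeat the reweighting without the smoothing. The kernel
\[
K_e(z,\cdot)=\min\{1,V_e(z)/V_e'(z)\}\,\delta_z+(V_e-V_e')^+ ,
\]
where $\delta_z$ is the point mass at $z$, maps $V_e'$ to $V_e$. Given an IR, BIC and $r$-integrable auction for $D$, set
\[
x_i'(v)=\frac1Z\int x_i(v_i,w_{-i})\prod_eK_e(v_e,dw_e),\qquad Z=1+2n^2m\rho .
\]
This is feasible as before. Under $D'$, its interim allocations are $X_i/Z$. Its averages given at most $r$ coordinates are weighted averages of such fields for $x$ under $D$, so they are gradients. Use \eqref{eq:pay} with $(U_i-U_i(0))/Z$. The interim payments lie in $[0,m]$, so the revenue falls by at most $\poly(n,m)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\eps$ be positive and smaller than both $1$ and $\OPT_{r-1}(D)-R$. For small $\gamma$, Lemma~\ref{lem:continuity} gives $\OPT_{r-1}(D')-\eps\ge R$ for every $\gamma$-perturbation $D'$. These perturbations have uniformly bounded variation. Now apply (a) and (b).
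\end{proof}

\section{Separating Approximate from Exact Incentive Compatibility}\label{sec:gaps}

Both examples involve a bidder with values $(s,\kappa t)$, where $s$ and $t$ are independent and uniform on $[0,1]$ and $\kappa$ is small. For $\theta\in[1/2,1]$, define the virtual values
\[
\varphi_\theta(s)=2s-1+(1-s/\theta)^+,\qquad
\chi_\theta(s,t)=t-\frac{1-t}{\theta}\,\mathbf 1[s<\theta].
\]
For $s<\theta$ we have $0\le\varphi_\theta(s)\le2\theta-1$. Also $\varphi_{1/2}(s)=(2s-1)^+$.

\begin{lemma}\label{lem:virtual}
Let $u$ be Lipschitz, with $\partial_su=y_1$ and $\partial_tu=\kappa y_2$ almost everywhere. Then
\[
\E[sy_1+\kappa ty_2-u]=\E[\varphi_\theta\,y_1+\kappa\chi_\theta\,y_2]-\frac1\theta\int_0^\theta u(z,0)\,dz .
\]
\end{lemma}

\begin{proof}
Let $z$ be uniform on $[0,\theta]$ and independent of $(s,t)$. Almost surely,
\[
u(s,t)=u(z,0)+\kappa\int_0^ty_2(z,w)\,dw+\int_z^sy_1(w,t)\,dw .
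\]
Take expectations. The second term becomes $\kappa\,\E[(t-\chi_\theta)y_2]$. In the third, $y_1(w,t)$ has weight $\Pr[s>w]-\Pr[z>w]=w-\varphi_\theta(w)$.
\end{proof}

Suppose that, in an IR and BIC auction, this bidder's allocation is a gradient conditionally on $v_T$. Normalize each conditional potential to vanish at the origin. It is then nonnegative, and the average of these potentials is $U-U(0)\le U$. Applying Lemma~\ref{lem:virtual} to each of them gives
\begin{equation}\label{eq:dual}
\E[p_i]\le\E[\varphi_\theta\,x_{i1}+\kappa\chi_\theta\,x_{i2}]\qquad\text{for every choice of }\theta=\theta(v_T).
\end{equation}
The freedom to let $\theta$ depend on $v_T$ is what separates the benchmarks.

\subsection{Two Identical Bidders}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\kappa=1/500$, and let the types be $(s_1,\kappa t_1)$ and $(s_2,\kappa t_2)$.

\emph{Upper bound on $\OPT_1$.} Apply \eqref{eq:dual} to bidder $i$ with $\theta=\max\{s_{3-i},1/2\}$. For each item, the virtual welfare is at most the largest nonnegative virtual value. Let $z=\max\{s_1,s_2\}$, which has density $2z$. For item~1 the largest virtual value is $(2z-1)^+$, whose expectation is $5/12$.

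For item~2, first suppose $z<1/2$, which has probability $1/4$. Both values of $\chi$ are then uniform on $[-2,1]$, and the positive part of their maximum has expectation $8/27$. If $z>1/2$, one is uniform on $[0,1]$ and the other on $[-1/z,1]$. Their maximum has expectation $\frac12+\frac{z}{6(1+z)}$. Thus
\[
\OPT_1\le\frac5{12}+\kappa\Bigl(\frac2{27}+\int_{1/2}^1\Bigl(z+\frac{z^2}{3(1+z)}\Bigr)dz\Bigr)
=\frac5{12}+\kappa\Bigl(\frac{11}{27}+\frac13\ln\frac43\Bigr).
\]

\emph{Lower bound on $\OPT$.} Use $\theta=1/2$ for both bidders. Consider the reference rule that gives each item to the bidder with the highest positive virtual value. Its virtual welfare is
\[
\frac5{12}+\kappa\Bigl(\frac14\cdot\frac23+\frac12\cdot\frac59+\frac14\cdot\frac8{27}\Bigr)=\frac5{12}+\frac{14}{27}\kappa .
\]
Its interim allocation is $(s,y_+(t))$ for $s>1/2$ and $(0,y_-(t))$ for $s<1/2$, where
\[
y_+(t)=\tfrac{2t+1}3,\qquad y_-(t)=(2t-1)\mathbf 1[t>2/3]\qquad(0\le t\le1),
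\]
and both functions equal $1$ for $t>1$. Let $Y_\pm(t)=\int_0^ty_\pm$. We have $y_-\le y_+$ and $0\le Y_+-Y_-\le4/9$. Define the nonnegative convex function
\[
U(s,t)=\max\Bigl\{\kappa Y_-(t),\ \ \tfrac12\bigl(s^2-\tfrac14\bigr)+\kappa\bigl(Y_+(t)-\tfrac49\bigr)\Bigr\}.
\]
Break ties toward the first branch. That branch is active for $s\le1/2$, and the second is active for $s\ge1/2+\kappa$. So the subgradient of $U$ with respect to the values agrees with the reference rule outside the strip $1/2\le s\le1/2+\kappa$. Inside the strip it is coordinatewise no larger. We can therefore implement it by running the reference rule and withholding items at random, and \eqref{eq:pay} makes the result IR and BIC.

Since $U(z,0)=0$ for $z\le1/2$, Lemma~\ref{lem:virtual} shows that revenue equals virtual welfare. The strip costs at most $\kappa^2$ per bidder and item. Hence
\[
\OPT-\OPT_1\ \ge\ \kappa\Bigl(\frac19-\frac13\ln\frac43\Bigr)-4\kappa^2\ >\ 0.0152\,\kappa-4\kappa^2\ >\ 1.4\cdot10^{-5}.
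\]

\emph{Learning.} Put $R=\OPT(D)-1.2\cdot10^{-5}>\OPT_1(D)$. We may shrink $\gamma$. By Lemma~\ref{lem:continuity}, an auction that is optimal up to $10^{-5}$ for a $\gamma$-perturbation then has revenue at least $R$. Apply Theorem~\ref{thm:main}(b) with $r=1$. With two bidders, each polynomial in its proof involves the perturbation parameters of only one bidder. We may thus use the same parameters for both, which keeps them identically distributed.
\end{proof}

A nearly optimal auction for $D$ with bounded payments is $O(\gamma)$-BIC and nearly optimal for all $\gamma$-perturbations of $D$. Handing it to the learner reveals nothing about the perturbation. So no procedure with a finite sample size turns every approximately BIC auction, with high probability, into an exactly BIC one at a revenue loss that vanishes with the incentive error.

\subsection{Every Exponent Occurs}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
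Let $H=3$. Bidder~1 has values $(s,\kappa t)$. Each of her $r$ rivals has a value for item~1 with density $1/4$ on $[0,2]$ and $1/2$ on $[2,3]$, and a value for item~2 that is uniform on $[0,\kappa^2]$. Call a rival \emph{present} if her first value is at least $2$. The set $J$ of present rivals is uniform over all $2^r$ subsets. A rival's Myerson virtual value for item~1 is at least $1$ if she is present, and negative otherwise. Let $M$ be the optimal revenue from item~1 alone. Implicit constants below may depend on $r$.

\emph{Upper bound on $\OPT_r$.} The set $J$ is determined by $r$ coordinates. Apply \eqref{eq:dual} to bidder~1, with $\theta=1/2$ if $J=\emptyset$ and $\theta=1$ otherwise. By the envelope formula in the first coordinate, each rival pays at most her Myerson virtual welfare from item~1 plus $\kappa^2$. Since $\varphi_1\le1$, item~1 contributes at most $M$ in total. Since $\E[\chi_{1/2}^+]=1/3$ and $\E[\chi_1^+]=1/4$,
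\[
\OPT_r\le M+\kappa c+r\kappa^2,\qquad c=\frac{2^{-r}}3+\frac{1-2^{-r}}4 .
\]

\emph{Lower bound on $\OPT_{r-1}$.} Sell item~1 among the rivals by a second-price auction with reserve $2$. Their allocations are gradients at every profile. Bidder~1 follows one of two plans, called $+$ and $-$. She receives item~1 exactly when she follows plan $+$ and $J=\emptyset$. She receives item~2 when $t$ exceeds the following threshold, where $a=2^{-r-2}$:
\[
\begin{array}{c|cc}
 & J=\emptyset & J\ne\emptyset\\ \hline
\text{plan }+ & 0 & \frac12+(-1)^{|J|}a\\[2pt]
\text{plan }- & \frac23 & \frac12-(-1)^{|J|}a
\end{array}
\]
Let $y_\pm(t)$ be her interim allocation of item~2 under the two plans, and let $Y_\pm(t)=\int_0^ty_\pm$. Her plan is the active branch of the convex function
\[
U(s,t)=\max\bigl\{\kappa Y_-(t),\ \ 2^{-r}(s-\tfrac12)+\kappa(Y_+(t)-1)\bigr\}.
\]
Payments \eqref{eq:pay} make the auction IR and BIC for her.

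Let $C_J$ be the distributional curl of her allocation in state $J$. Consider a nonempty state of even size and a state of odd size. The sum of their allocations does not depend on the plan. It has the form $(0,g(t))$, which is a gradient. So there is a single distribution $C$ with $C_J=(-1)^{|J|}C$ for all $J\ne\emptyset$. Her interim allocation is a gradient, so $\sum_JC_J=0$, which gives $C_\emptyset=C$ as well. Conditioning on fewer than $r$ coordinates leaves the parity of $|J|$ uniform. The auction is therefore $(r-1)$-integrable.

Since $|Y_+-Y_-|\le1$, she follows plan $-$ for $s<1/2$ and plan $+$ for $s>1/2+2^{r+1}\kappa$. Compute her payment by Lemma~\ref{lem:virtual}, applied to $U$ with $\theta=1/2$. Treating the switch of plans as occurring at $s=1/2$ changes the result by $O(\kappa^2)$. Item~1 then contributes $M$, including the rivals' payments. Item~2 contributes $\kappa/3$ in state $\emptyset$. In any other state it contributes $\kappa$ times
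\[
\frac12\int_{\frac12+(-1)^{|J|}a}^1t\,dt+\frac12\int_{\frac12-(-1)^{|J|}a}^1(3t-2)\,dt
=\frac14-(-1)^{|J|}\frac a2-a^2 .
\]
As $\sum_{J\ne\emptyset}(-1)^{|J|}=-1$, we obtain
\[
\OPT_{r-1}\ge M+\kappa\bigl(c+2^{-r-1}a-a^2\bigr)-O(\kappa^2)=M+\kappa(c+a^2)-O(\kappa^2).
\]
This exceeds the bound on $\OPT_r$ for small $\kappa$.
\end{proof}

\section{Extensions}\label{sec:extensions}

We now prove Theorem~\ref{thm:general}. Scale types by $H$ and money by $mLH$. Types then lie in $[0,1]^m$, and values lie in $[0,1]$ and are $1$-Lipschitz in the $\ell_\infty$ norm. In these units put
\[
\beta=\frac{\eps}{20n},\qquad
\alpha=\beta^2,\qquad
\tau=\frac{\beta^2}{1+m\ln\lceil\beta^{-2}\rceil},\qquad
h(z)=(1-\alpha)z+\frac\alpha2z^2 .
\]
The hypothesis on $\eta$ becomes $\eta\le\beta^2$. The Hellinger distance between densities $f$ and $g$ is $\|\sqrt f-\sqrt g\|_2$.

\subsection{An Auction with Second-Order Incentive Error}

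Let $P$ and $Q$ be product distributions, with $P$ finitely supported. Let $\mu$ be an IR auction that is $\beta^2$-BIC for $Q$, with interim payments $p_i(s)$. Each bidder will be represented in $\mu$ by a \emph{surrogate} type $s$. Define
\[
W_i(v,s)=\E_{s_{-i}\sim Q_{-i},\ o\sim\mu(s,s_{-i})}\bigl[h(\val_i(v,o))\bigr]-(1-\beta)p_i(s).
\]
Add an outside option $\bot$ with $W_i(v,\bot)=0$. Given prices $y_i(s)\ge0$ with $y_i(\bot)=0$, put
\[
U_i(v)=\tau\ln\Bigl(1+\int e^{(W_i(v,s)-y_i(s))/\tau}\,Q_i(ds)\Bigr),\qquad
\pi_i(s\mid v)=e^{(W_i(v,s)-y_i(s)-U_i(v))/\tau}.
\]
Thus $\pi_i(\cdot\mid v)$ is a probability density with respect to $Q_i$ plus a unit mass at $\bot$. Its logarithm is $2/\tau$-Lipschitz in $v$. The \emph{load} of a surrogate is $\rho_i(s)=\E_{v\sim P_i}[\pi_i(s\mid v)]$.

If all loads are at most $1$, define an auction $\mu^*$ as follows.
\begin{enumerate}
\item For each bidder $i$ with report $v_i$, draw $s_i$ from $\pi_i(\cdot\mid v_i)$. If the draw is $\bot$, mark $i$ and redraw $s_i$ from the law proportional to $(1-\rho_i)Q_i$.
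\item Draw an outcome $o\sim\mu(s)$. Keep each unmarked bidder $i$ with probability $h'(\val_i(v_i,o))$, and exclude all other bidders.
\item Charge each bidder her reported value for the final outcome, minus $U_i(v_i)$.
\end{enumerate}
This auction is IR, because $U_i\ge0$. If $v_i\sim P_i$, the surrogate $s_i$ has law exactly $Q_i$.

\begin{lemma}\label{lem:prices}
Suppose that each $P_i$ can be coupled with $Q_i$ at expected $\ell_\infty$ distance at most $\beta^2$. Then there are prices for which all loads are at most $1$ and $\Rev_P(\mu^*)\ge\Rev_Q(\mu)-9n\beta$.
\end{lemma}

The random exclusion in Step~2 makes a lie costly in proportion to its mean square, as the next proof shows.

\begin{lemma}\label{lem:second}
Suppose that, under $D$, the joint law of the surrogates of each bidder $i$'s rivals is within Hellinger distance $\zeta$ of $Q_{-i}$. Then $\mu^*$ is $(3\zeta^2/\alpha)$-BIC for $D$. In particular, it is BIC for $P$.
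\end{lemma}

\begin{proof}
Let bidder $i$ have type $v$ and report $v'$. Write $z=\val_i(v,o)$ and $z'=\val_i(v',o)$. Let $F=h'(z')(z-z')$ if she is unmarked, and $F=0$ otherwise. Her gain from the lie is $U_i(v')-U_i(v)+\E_D[F]$.

We have $h(z)-h(z')=h'(z')(z-z')+\frac\alpha2(z-z')^2$ and $0\le h'\le1$. By Jensen's inequality,
\[
U_i(v)-U_i(v')\ \ge\ \E_{s\sim\pi_i(\cdot\mid v')}\bigl[W_i(v,s)-W_i(v',s)\bigr]\ \ge\ \E_P[F]+\tfrac\alpha2\E_P[F^2].
\]
For densities $f$ and $g$, write $f-g=(\sqrt f-\sqrt g)^2+2\sqrt g\,(\sqrt f-\sqrt g)$. Since $|F|\le1$, Cauchy--Schwarz gives
\[
\E_D[F]-\E_P[F]\le\zeta^2+2\zeta\sqrt{\E_P[F^2]} .
\]
Maximizing over the value of $\E_P[F^2]$, we find that the gain is at most $\zeta^2+2\zeta^2/\alpha$.
\end{proof}

\subsection{Arbitrary Independent Distributions}

An empirical distribution need not approach the true one in Hellinger distance. Its image under a smooth choice rule does.

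\begin{lemma}\label{lem:hellinger}
Let $\hat V$ be the empirical distribution of $S$ samples from a distribution $V$ on $[0,1]$. Let $K\in\mathbb N$ and $\lambda>0$. With probability at least $1-4Ke^{-\lambda}$, the following holds simultaneously for all Markov kernels from $[0,1]$ to a finite set whose log-probabilities are $K$-Lipschitz. The images of $V$ and $\hat V$ have squared Hellinger distance at most $240K\lambda/S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $K=\lceil2/\tau\rceil$ and $\lambda=\ln(6nmK/\delta)$. Take
\[
S=\bigl\lceil Cn^2m^2\lambda/(\tau^2\eta)\bigr\rceil
\]
samples, for a large absolute constant $C$. Let $P$ be the product of the empirical marginals. The learner picks an IR auction $\mu$ that is BIC for $P$ and has revenue at least $\OPT(P)-n\beta$. It outputs $\mu^*$, built with $Q=P$.

With probability $1-\delta$, every marginal satisfies Lemma~\ref{lem:hellinger} and has its distribution function estimated within $\sqrt{\lambda/(2S)}$. Assume this event. The quantile coupling of each $D_i$ with $P_i$ then has expected $\ell_\infty$ distance at most
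\[
w:=\tau\beta/(n\sqrt C)\le\beta^2 .
\]

\emph{Incentives.} The kernel from a bidder's type to her surrogate has $K$-Lipschitz log-probabilities. This remains true after averaging over some coordinates of the type. Replace her $m$ marginals one at a time, using Lemma~\ref{lem:hellinger} and the triangle inequality. Squared Hellinger distance is subadditive over independent bidders, so
\[
\zeta^2\le240\,nm^2K\lambda/S\le\alpha\eta/3 ,
\]
where we used $\tau\le\alpha$. By Lemma~\ref{lem:second}, the output is $\eta$-BIC for $D$.

\emph{Revenue.} Let $R$ be the revenue of any IR and $\eta$-BIC auction for $D$. Applying Lemmas~\ref{lem:prices} and~\ref{lem:second} to that auction, with $Q=D$, gives $\OPT(P)\ge R-9n\beta$. Applying Lemma~\ref{lem:prices} to the learner's auction gives $\Rev_P(\mu^*)\ge R-19n\beta$. Each expected payment in $\mu^*$ is $O(1/\tau)$-Lipschitz in each bidder's report. Passing from $P$ to $D$ therefore costs $O(n^2w/\tau)\le n\beta$. The total loss is at most $20n\beta=\eps$.
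\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof Omitted from Section~\ref{sec:proof}}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
We may assume $\eta>0$. Fix types $a$ and $b$ of bidder $i$, and put
\[
u(\lambda)=U_i(a+\lambda(b-a)),\qquad g(\lambda)=(b-a)\cdot X_i(a+\lambda(b-a)).
\]
Then $|g|\le m$. For $\lambda<\lambda'$, \eqref{eq:bic} gives
\[
(\lambda'-\lambda)g(\lambda)-\eta\le u(\lambda')-u(\lambda)\le(\lambda'-\lambda)g(\lambda')+\eta .
\]
Let $M=\lceil\eta^{-1/2}\rceil$ and $\omega\in(0,1)$. Cut $[0,1]$ at the points $(k+\omega)/M$ for $0\le k<M$, and sum over the $M+1$ pieces. This shows that $u(1)-u(0)$ is within $2m/M+(M+1)\eta$ of $\frac1M\sum_kg((k+\omega)/M)$. Averaging over $\omega$ gives
\[
\Bigl|U_i(b)-U_i(a)-\int_0^1g\Bigr|\le(2m+3)\sqrt\eta .
\]
Taking $a=0$ and using $U_i(0)\ge0$ gives the revenue bound.

On each line in direction $j$, the same estimate shows that $U_i$ is within $(2m+3)\sqrt\eta$ of a primitive of $X_{ij}$. Integration by parts gives the first integral bound. For the second, apply the first to $\partial_k\psi$ in direction $j$ and to $\partial_j\psi$ in direction $k$, and subtract.
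\end{proof}

\subsection{Proofs Omitted from Section~\ref{sec:extensions}}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Fix a bidder and drop her index. IR gives $p\le1$, and approximate BIC bounds the oscillation of $p$, so $W$ is bounded.

\emph{Prices.} Let $g(z)=z$ for $z\le1$, and $g(z)=1+\ln z$ for $z>1$. For $u\in\mathbb R^{\supp P}$, put $Z_u(s)=\E_{v\sim P}[e^{(W(v,s)-u(v))/\tau}]$. The function
\[
u\mapsto\E_P\bigl[u+\tau e^{-u/\tau}\bigr]+\tau\,\E_Q\bigl[g(Z_u)\bigr]
\]
is continuously differentiable and coercive, so it has a minimizer $u$. Set $y=\tau\ln\max\{1,Z_u\}$. The first-order condition says exactly that $U=u$ on $\supp P$. Hence $\rho=\min\{1,Z_u\}$. Thus $\rho\le1$, with equality wherever $y>0$.

\emph{Revenue.} Write $\E_\pi$ for expectation over $v\sim P$ and $s\sim\pi(\cdot\mid v)$. The reference measure of $\pi$ has mass $2$, so $\E_\pi[\ln\pi]\ge-\ln2$. Also $\E_\pi[y]=\E_Q[\rho y]=\E_Q[y]$. Therefore
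\begin{equation}\label{eq:entropy}
\E_\pi[W]\ge\E_P[U]+\E_Q[y]-\tau .
\end{equation}
Since $zh'(z)\ge h(z)$, the bidder's expected payment in $\mu^*$ is at least
\begin{equation}\label{eq:payment}
\E_\pi[W]+(1-\beta)\E_Q[\rho p]-\E_P[U]\ \ge\ (1-\beta)\E_Q[\rho p]-\tau .
\end{equation}

It remains to bound $\E_Q[\rho p]$. Split each axis into $\lceil\beta^{-2}\rceil$ equal intervals. Draw $v\sim P$, resample it from $P$ within its grid cell, and draw $s$ from the assumed coupling given the resampled type. This defines a coupling $\nu$ of $P$ and $Q$ with $\E_\nu\|v-s\|_\infty\le2\beta^2$. Its mutual information $I$ is at most $m\ln\lceil\beta^{-2}\rceil$, because $s$ depends on $v$ only through its cell. Apply the Gibbs inequality $\E_\nu[F]\le I+\ln\E_{P\times Q}[e^F]$ to $F=\ln\pi$. Since $\E_{P\times Q}[\pi]\le1$,
\begin{equation}\label{eq:gibbs}
\E_P[U]+\E_Q[y]\ge\E_\nu[W]-\tau I .
\end{equation}

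Let $u^*(v)\ge0$ be the supremum interim utility that type $v$ can obtain in $\mu$. This function is $1$-Lipschitz, and truthful reporting attains it up to $\beta^2$. Since $z-\alpha\le h(z)\le z$,
\[
u^*(v)-2\|v-s\|_\infty-\beta^2-\alpha\ \le\ W(v,s)-\beta p(s)\ \le\ u^*(v).
\]
Combining these bounds with \eqref{eq:entropy}, \eqref{eq:gibbs} and $\tau(I+1)\le\beta^2$ gives
\[
\E_P[u^*]+\beta\,\E_Q[\rho p]\ \ge\ \E_\pi[W]\ \ge\ \E_\nu[W]-\beta^2\ \ge\ \E_P[u^*]+\beta\,\E_Q[p]-7\beta^2 .
\]
So $\E_Q[\rho p]\ge\E_Q[p]-7\beta$. By \eqref{eq:payment} and $p\le1$, the bidder pays at least $\E_Q[p]-9\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hellinger}]
Split $[0,1]$ into $K$ equal intervals $I_c$. Put $M_c=V(I_c)+\hat V(I_c)$, and ignore intervals with $M_c=0$. Let $\Delta_c$ be the supremum of $|V(J)-\hat V(J)|$ over intervals $J\subseteq I_c$.

By the Chernoff bound, $(V(I_c)-\hat V(I_c))^2\le2\lambda M_c/S$, except with probability $2e^{-\lambda}$. Condition on the number $S\hat V(I_c)$ of samples in $I_c$. If it is positive, DKW shows that the conditional distribution functions differ by at most $(\lambda/(2S\hat V(I_c)))^{1/2}$, except with probability $2e^{-\lambda}$. So with probability at least $1-4Ke^{-\lambda}$,
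\[
\Delta_c^2\le8\lambda M_c/S\qquad\text{for all }c .
\]

Fix a kernel. Let $f_s(z)$ be the probability of output $s$ given $z$, and let $f_{s,c}$ be its infimum on $I_c$. On $I_c$ we have $f_s\le e f_{s,c}$ and $|f_s'|\le Ke f_{s,c}$. Integration by parts gives
\[
\Bigl|\int_{I_c}f_s\,d(V-\hat V)\Bigr|\le2e\,f_{s,c}\,\Delta_c .
\]
Let $a_s=\int f_s\,dV$ and $\hat a_s=\int f_s\,d\hat V$. Then $a_s+\hat a_s\ge\sum_cf_{s,c}M_c$, so Cauchy--Schwarz gives
\[
\bigl(\sqrt{a_s}-\sqrt{\hat a_s}\bigr)^2\le\frac{(a_s-\hat a_s)^2}{a_s+\hat a_s}\le4e^2\sum_cf_{s,c}\frac{\Delta_c^2}{M_c}.
\]
Sum over $s$ and use $\sum_sf_{s,c}\le1$. The total is at most $32e^2K\lambda/S\le240K\lambda/S$.
\end{proof}

\end{document}
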